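\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathcal P}
\newcommand{\la}{\lambda}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sur}{Sur}

\begin{document}

\title[Which moments determine the $p^j$-ranks?]{Which moments determine the $p^j$-ranks in the Cohen-Lenstra heuristics?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Delaunay and Jouhet proved that the moments predicted for class groups and Tate-Shafarevich groups imply the predicted laws of the $p^j$-ranks. We find exactly which degrees of moments are needed for this implication, and when a single moment in each degree is enough. When only the moments of bounded degree are known, possibly with errors, we compute the largest possible distance to the Cohen-Lenstra law up to an absolute constant. The criterion extends to a necessary and sufficient condition for a large class of laws, including every law of the $p$-rank with full support and finite moments.
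\end{abstract}

\maketitle

\section{Introduction and notation}

The Cohen-Lenstra heuristics \cite{CL} predict both the moments and the distribution of class groups in natural families. Extending a result of Fouvry and Kl\"uners \cite{FK}, Delaunay and Jouhet \cite{DJ} showed that the first prediction implies the second. The purpose of this article is to find out how much of the first prediction is really needed, and how much of the second survives when only finitely many moments are available.

\medskip
Throughout, $p$ is a prime, $\ell\geq1$ and $\N=\{0,1,\dots\}$. We write $(a;q)_k=\prod_{0\leq i<k}(1-aq^i)$ for $k\in\N\cup\{\infty\}$. Let $\PP_\ell$ be the set of partitions $r=(r_1\geq\dots\geq r_\ell\geq0)$, with the convention $r_{\ell+1}=0$. We put $|r|=\sum r_i$ and $(\la|r)=\sum\la_ir_i$, and $\mu\subseteq\la$ means that $\mu_i\leq\la_i$ for all $i$. An element of $\PP_\ell$ is also written $(m,\rho)$ with $\rho\in\PP_{\ell-1}$. A \emph{law} is a probability measure on $\PP_\ell$. The point mass at $r$ is $\one_r$, and $\|w\|=\sum_r|w_r|$.

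For a finite abelian group $G$, let $\rk_{p^j}(G)=\dim_{\mathbb F_p}p^{j-1}G/p^jG$ and $r(G)=(\rk_p(G),\dots,\rk_{p^\ell}(G))$. For $\la\in\PP_\ell$, let $m_j=\la_j-\la_{j+1}$ and $G_\la=\bigoplus_j(\Z/p^j\Z)^{m_j}$, so that our $\la$ is conjugate to that of \cite{DJ}. Then
$$
|G[p]|^{m_1}\cdots|G[p^\ell]|^{m_\ell}=|\Hom(G,G_\la)|=p^{(\la|r(G))}.
$$
The average of this quantity is the \emph{moment} of index $\la$. Its \emph{degree} is $\la_1=m_1+\dots+m_\ell$. In a family of groups ordered by a height, averages and probabilities are limits, as $X\to\infty$, of means over the finitely many members of height at most $X$. Finally, for $Q>1$, $q=1/Q$ and $v>-1$, set
$$
x^{Q,v}_r=\frac{(q^{v+r_\ell+1};q)_\infty\;q^{(r|r)+v|r|}}{\prod_{j=1}^\ell(q;q)_{r_j-r_{j+1}}}\qquad(r\in\PP_\ell).
$$

For $p$ odd, let $G$ run over the class groups of imaginary ($u=0$) or real ($u=1$) quadratic fields. The two predictions are as follows.

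\begin{conjecture}\label{c1}
For $\la\in\PP_\ell$, the moment of index $\la$ is $\sum_H|H|^{-u}$, where $H$ runs over the subgroups of $G_\la$.
\end{conjecture}

\begin{conjecture}\label{c2}
For $r\in\PP_\ell$, the probability that $r(G)=r$ is $x_r^{p,u}$.
\end{conjecture}

The numbers in Conjecture~\ref{c1} are the moments of the law $x^{p,u}$ \cite{DJ0}. Let $x$ be a law with finite moments. We say that $\Lambda\subset\PP_\ell$ \emph{determines} $x$ if, in every family of finite abelian groups whose moments with index in $\Lambda$ are those of $x$, the probability that $r(G)=r$ exists and equals $x_r$ for all $r$. The main theorem of \cite{DJ} says that $\PP_\ell$ determines $x^{p,u}$.

Other proofs and wide generalizations are now available. Ellenberg, Venkatesh and Westerland \cite{EVW} treated the whole $p$-part. Wood \cite{W} allowed any law for which the average number of surjections onto $H$ is $O(|\wedge^2H|)$, and Nguyen and Wood \cite{NW} allowed larger moments under a parity condition. Sawin \cite{S} and Sawin and Wood \cite{SW} reached much more general categories, and \cite{SW} gives an inversion formula (see also \cite{VP}). Laws sharing all their moments are constructed in \cite{FKSW}. These uniqueness theorems use all the moments and give sufficient conditions. Heath-Brown \cite[Lemma 18]{HB} needs only the even moments of the $2$-rank, when its parity is known.

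\medskip
Let $S=\{0=s_1<s_2<\cdots\}\subset\N$. (The moment of degree $0$ is always equal to $1$.) Put
$$
\sigma_n=s_1+\dots+s_n,\qquad \Lambda_S=\{\la\in\PP_\ell:\la_1\in S\}.
$$

\begin{theorem}\label{main}
Let $u\in\N$. The set $\Lambda_S$ determines $x^{p,u}$ if and only if $S$ is infinite and
\begin{equation}\label{crit}
\liminf_{n\ \mathrm{even}}\,(\sigma_n-n^2-un)=\liminf_{n\ \mathrm{odd}}\,(\sigma_n-n^2-un)=-\infty.
\end{equation}
For such $S$, Conjecture~\ref{c1} in the degrees belonging to $S$ implies Conjecture~\ref{c2}.
\end{theorem}

For example, the even degrees suffice. So does any set containing all the integers of $[N,4N]$ for infinitely many $N$, although it may have lower density zero. The degrees $3,5,7,\dots$ suffice for $u=1$ but not for $u=0$.

For $\ell\geq2$ there are many moments in each degree, and almost all of them can usually be discarded.

\begin{theorem}\label{single}
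Let $u\in\N$, let $\ell\geq2$ and let $S$ be infinite. One can choose a single moment in each degree $s\in S$ so that the chosen moments determine $x^{p,u}$ if and only if $\liminf(\sigma_n/n-n)=-\infty$.
\end{theorem}

Taking $s_n=2n-2-\lfloor\log_2n\rfloor$, we see that $(1/2+o(1))N$ of the $\binom{N+\ell}{\ell}$ moments of degree at most $N$ are enough, whatever $\ell$ is. By Theorem~\ref{main}, the constant $1/2$ cannot be lowered.

Our next result is the effective form of the implication. We state it with surjections, since error terms usually arise in that form.

\begin{theorem}\label{effective}
Let $u\in\N$, $k\geq1$ and $0\leq\varepsilon\leq1$. Consider the random finite abelian groups $G$ such that
$$
\Bigl|\,|G_\mu|^u\,\mathbb E|\Sur(G,G_\mu)|-1\Bigr|\leq\varepsilon\qquad\text{for all }\mu\in\PP_\ell\text{ with }\mu_1\leq k,
$$
and let $y$ denote the law of $r(G)$. Then
$$
\sup_G\|y-x^{p,u}\|\asymp\varepsilon\,p^{-1-u}+p^{-k(k+1)/2-uk},
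$$
and both implied constants are absolute.
\end{theorem}

In particular, Conjecture~\ref{c1} in degrees at most $k$ gives Conjecture~\ref{c2} up to a total error $O(p^{-k(k+1)/2-uk})$, uniformly in $\ell$.

\medskip
A finite Tate-Shafarevich group of an elliptic curve is of type S: it has a nondegenerate alternating pairing, so its $p^j$-ranks are even. For curves of rank $u$, it is predicted in \cite{DJ} that $r(G)/2$ has the law $x^{p^2,u-1/2}$, and that the moments are those given by this law.

\begin{theorem}\label{sha}
Let $u\in\N$. For families of groups of type S and this law, Theorems~\ref{main} and~\ref{single} hold with $u$ replaced by $u-1/2$ in \eqref{crit}. If the moments of degree at most $k$ are as predicted, where $k\geq1$, then the law $y^X$ of $r(G)/2$ up to height $X$ satisfies
$$
\limsup_{X\to\infty}\|y^X-x^{p^2,u-1/2}\|\ll p^{-k^2-2uk}.
$$
The implied constant is absolute, and the bound is optimal up to an absolute factor.
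\end{theorem}

Condition \eqref{crit} is a special case of a criterion for general laws. For a sequence of integers $R=(0=t_0<t_1<\cdots)$, put $T_0(R)=1$ and
$$
T_n(R)=\frac{\det(p^{s_it_j})_{1\leq i,j\leq n}}{\det(p^{s_it_{j-1}})_{1\leq i,j\leq n}}.
$$
If $R=\N$ this is $p^{\sigma_n}$. If $S=\N$ it is $\asymp\prod_{0<j<n}p^{t_n-t_j}$. We call a nonnegative sequence $(a_m)$ \emph{$S$-small} if, for every $R$,
\begin{equation}\label{small}
\liminf_{n\ \mathrm{even}}a_{t_n}T_n(R)=\liminf_{n\ \mathrm{odd}}a_{t_n}T_n(R)=0.
\end{equation}

\begin{theorem}\label{general}
Let $S$ be infinite and let $x$ be a law with finite moments. Suppose that $a_m=\sum_\rho x_{(m,\rho)}$ is positive for every $m$, and that
\begin{equation}\label{H}\tag{H}
\sum_\rho x_{(m,\rho)}\,p^{j|\rho|}\ll_jx_{(m,0)}\qquad\text{for every }j\in\N,\text{ uniformly in }m.
\end{equation}
Then $\Lambda_S$ determines $x$ if and only if $(a_m)$ is $S$-small. If $(a_m)$ is within constant factors of a log-concave sequence, it is enough to check \eqref{small} for $R=\N$.
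\end{theorem}

Hypothesis \eqref{H} always holds for $\ell=1$. For a group $G$ killed by $p^\ell$, it says that, given the $p$-rank, $pG$ is trivial with probability bounded below and $|pG|$ has bounded moments.

\medskip
\noindent{\bf Remarks.}

\noindent 1- Theorem~\ref{general} goes beyond the results above even for $S=\N$. For $\ell=1$, the growth condition of \cite{SW} forces $\sum a_np^{n(n-1)/2}<\infty$, and the theorem shows that this is not necessary. For the law of sandpile groups \cite{W}, where $x_r\asymp_\ell p^{-\sum r_i(r_i+1)/2}$, it shows that no degree can be omitted.

\smallskip
\noindent 2- Neither half of \eqref{crit} implies the other. Apart from its first two values, the integer sequence $\sigma_n-n^2-un$ is only constrained to have second differences at least $-1$, so it can have arbitrarily deep isolated dips.

\smallskip
\noindent 3- We use positivity through one-sided inequalities, as in the method of Chebyshev and Markov \cite{KS}. For random groups and $S=\N$, such inequalities are due to Sawin \cite{S}, who builds on \cite{HB}; they already give the upper bound of Theorem~\ref{effective} for the single probability $y_0$. Condition \eqref{small} is in the spirit of the criteria of de Branges \cite{dB} and of Borichev and Sodin \cite{BS} for the density of polynomials.

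\section{An auxiliary analytic tool}

In this section $Q\geq2$, and $0\leq s_1<s_2<\cdots$ are integers, with $s_1$ possibly nonzero. Let $(a_m)_{m\geq0}$ be a positive sequence, and set
$$
z_i=Q^{s_i},\qquad\Delta_n=a_nQ^{\sigma_n},\qquad\gamma=1/(\tfrac12;\tfrac12)_\infty.
$$
Whenever we assume that a series vanishes, absolute convergence is part of the assumption. We write $e_j$, $h_j$ and $\mathsf s_\alpha$ for the elementary, complete and Schur symmetric polynomials \cite{M}. Since $s_{i+d}\geq s_i+d$, comparison with the generating function of partitions gives
\begin{equation}\label{eh}
\begin{gathered}
Q^{-\sigma_j}\leq e_j(z_1^{-1},\dots,z_N^{-1})\leq\gamma Q^{-\sigma_j}\quad(0\leq j\leq N),\\
h_j(z_1,\dots,z_N)\leq\gamma z_N^j\quad(j\geq0).
\end{gathered}
\end{equation}
We call $(t,n)$ \emph{admissible} if $1\leq t<n$, $n-t$ is odd, and $z_na_{m+1}\leq a_m/2$ for all $m\geq n$.

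\begin{lemma}\label{key}
Let $(t,n)$ be admissible and $0\leq k<t$. Let $(w_m)_{m\geq k}$ be real numbers such that $w_m\geq-a_m$ for $m\geq t$, and $\sum_{m\geq k}w_mz_i^m=0$ for $k<i\leq n$. Then, with an absolute implied constant,
$$
|w_m|\ll Q^{-\sigma_m}(\Delta_t+\Delta_n)\qquad(k\leq m<t).
$$
\end{lemma}

\begin{proof}
Shifting the indices of $w$, $a$ and $s$ by $k$ leaves the claimed bound unchanged, so we assume $k=0$. Let $N\in\{n-1,n\}$ and $1\leq j\leq N$. Write $\mathbf z^m=(z_1^m,\dots,z_N^m)$ and $E_j=e_j(z_1^{-1},\dots,z_N^{-1})$.

The vectors $\mathbf z^1,\dots,\mathbf z^N$ form a basis of $\R^N$. Expanding $\prod_{i\leq N}(1-z/z_i)$ shows that the $j$th coordinate of $\mathbf z^0$ in this basis is $-(-1)^jE_j$. By Cramer's rule, that of $\mathbf z^m$ for $m>N$ is $(-1)^{N-j}b_m$, where $b_m=\mathsf s_{(m-N,1^{N-j})}(z_1,\dots,z_N)$. Pieri's rule and \eqref{eh} give
$$
0\leq b_m\leq(e_{N-j+1}h_{m-N-1})(z_1,\dots,z_N)\leq\gamma^2Q^{\sigma_N-\sigma_{j-1}}z_n^{m-N-1}.
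$$
For both values of $N$, admissibility gives $\sum_{m>N}a_mz_n^{m-N-1}\leq2a_{N+1}$ and $Q^{\sigma_N}a_{N+1}\leq\Delta_n/z_n\leq\Delta_n/z_j$. Taking the $j$th coordinate in $\sum w_m\mathbf z^m=0$, we get
\begin{equation}\label{oneside}
(-1)^{N-j}\bigl(w_j-(-1)^jE_jw_0\bigr)=-\sum_{m>N}b_mw_m\leq\sum_{m>N}b_ma_m\leq2\gamma^2Q^{-\sigma_j}\Delta_n.
\end{equation}

Apply this with $(j,N)=(t,n-1)$ and $(j,N)=(n,n)$. In both cases $N-j$ is even and $w_j\geq-a_j$, so $(-1)^{j+1}w_0\leq\Delta_j+2\gamma^2\Delta_n$. Since $t$ and $n$ have opposite parities, $|w_0|\ll\Delta_t+\Delta_n$. For $1\leq j<t$, the two values of $N$ in \eqref{oneside} bound $w_j$ from both sides, and $|w_j|\leq Q^{-\sigma_j}(\gamma|w_0|+2\gamma^2\Delta_n)$.
\end{proof}

\begin{lemma}\label{select}
Suppose that $a_{m+1}/a_m$ is nonincreasing, and that $\liminf\Delta_n=0$ both along the even and along the odd integers. Then there are admissible pairs with $t$ arbitrarily large and $\Delta_t+\Delta_n$ arbitrarily small.
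\end{lemma}

\begin{proof}
Let $\eta>0$. Choose large $t',t''$ of opposite parities with $\Delta_{t'},\Delta_{t''}<\eta$. Then choose $N>\max(t',t'')+1$ with $\Delta_N=\min_{i\leq N}\Delta_i$. Thus $\Delta_N<\eta$ and $z_Na_N/a_{N-1}=\Delta_N/\Delta_{N-1}\leq1$.

If $z_Na_{N+1}/a_N\leq1/2$, take $n=N$. Otherwise $\Delta_N/\Delta_{N-1}>1/2$, and we take $n=N-1$, noting that $z_{N-1}\leq z_N/2$. In both cases $\Delta_n<2\eta$ and $z_na_{n+1}/a_n\leq1/2$. One of $(t',n)$ and $(t'',n)$ is therefore admissible.
\end{proof}

The two lemmas immediately give the following.

\begin{corollary}\label{vanish}
Assume the hypotheses of Lemma~\ref{select}, and let $k\in\N$ and $C>0$. If $w_m\geq-Ca_m$ for $m\geq k$, and $\sum_{m\geq k}w_mz_i^m=0$ for all $i>k$, then $w_m=0$ for all $m\geq k$.
\end{corollary}

\section{Class groups of number fields}\label{sec:class}

We treat the cases $(Q,v)=(p,u)$ and $(Q,v)=(p^2,u-1/2)$ together, with $q=1/Q$ and with $v$ in place of $u$ in \eqref{crit}. The moments of a function $w$ on $\PP_\ell$ are now the sums $\sum_rw_rQ^{(\la|r)}$, and a family is simply a family of elements of $\PP_\ell$. We first recall the standard passage from families to laws.

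\begin{lemma}\label{families}
Let $x$ be a law with finite moments and let $\Lambda\subset\PP_\ell$. If a law $y\neq x$ has the same moments as $x$ on $\Lambda$, then $\Lambda$ does not determine $x$. If there is no such $y$ and the degrees in $\Lambda$ are unbounded, then $\Lambda$ determines $x$.
\end{lemma}

\begin{proof}
By the strong law of large numbers, independent samples from $y$ almost surely form a family with the probabilities of $y$ and with its moments on $\Lambda$. This proves the first claim.

For the second, let $y^X$ be the law up to height $X$ of a family with the prescribed moments. Since $\la_1r_1\leq(\la|r)\leq|\la|r_1$, the sum $\sum_ry^X_rQ^{sr_1}$ is bounded in $X$ for every $s$, and the tails of every moment are uniformly small. Any pointwise limit point of $y^X$ is thus a law with the prescribed moments, so it equals $x$.
\end{proof}

We next reduce to one variable. Fix a complete discrete valuation ring with residue field of size $Q$, and define the modules $G_\la$ over it as before. Let $B_\mu(r)=|\Sur(G_r,G_\mu)|$. This is also the number of maps $G_\mu\to G_r$ that are injective on the socle. Choosing the images of the generators in decreasing order of length gives
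\begin{equation}\label{sur}
B_\mu(r)=Q^{(\mu|r)}\prod_i\prod_{\mu_{i+1}\leq j<\mu_i}(1-Q^{j-r_i}).
\end{equation}
It vanishes unless $\mu\subseteq r$. Sorting homomorphisms by their image shows that the functions $B_\mu$ with $\mu\subseteq\la$ span the same space as the functions $r\mapsto Q^{(\mu|r)}$ with $\mu\subseteq\la$.

We use the inversion formula of Sawin and Wood in the form given by Van Peski \cite[Theorem 1.1]{VP}, who notes that it holds over any such ring. Applied to a nonrandom module, it says that $\sum_\nu c(\kappa,\nu)B_\nu(\rho)$ is $1$ if $\rho=\kappa$ and $0$ otherwise. Here
$$
c(\kappa,\nu)=\prod_i\frac{(-1)^{\nu_i-\kappa_i}\,q^{\binom{\kappa_i}2+\binom{\nu_i+1}2}}{(q;q)_{\nu_i-\kappa_i}(q;q)_{\kappa_i-\nu_{i+1}}}
\qquad\text{if }\nu_1\geq\kappa_1\geq\nu_2\geq\kappa_2\geq\cdots,
$$
and $c(\kappa,\nu)=0$ otherwise. For a function $w$ on $\PP_\ell$ and $\nu\in\PP_{\ell-1}$, we set
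\begin{equation}\label{inv}
w^\nu_m=\sum_\rho w_{(m,\rho)}B_\nu(\rho),\qquad\text{so that}\qquad w_{(m,\kappa)}=\sum_\nu c(\kappa,\nu)w^\nu_m.
\end{equation}
Both sums are finite, and $w_m^\nu=0$ for $m<\nu_1$. If $i>\nu_1$, then $s_i\geq\nu_1$, so $(s_i,\mu)$ is a partition for every $\mu\subseteq\nu$. Hence, if the moments of $w$ of degree $s_i$ vanish,
\begin{equation}\label{reduce}
\sum_{m\geq\nu_1}w^\nu_mz_i^m=0\qquad\text{provided that }i>\nu_1.
\end{equation}
We lose $\nu_1$ equations but also $\nu_1$ unknowns. This is the role of $k$ in Lemma~\ref{key}.

For the rest of this section, $x=x^{Q,v}$ and $a_m=q^{m^2+vm}$, so that $\Delta_n=Q^{\sigma_n-n^2-vn}$.

\begin{proposition}\label{est}
We have $x_{(m,0)}\geq a_m/\gamma$ and $x^\nu_m\leq\gamma q^{v|\nu|}a_m$. Moreover, with an absolute implied constant,
\begin{equation}\label{csum}
\sum_{\nu\neq0}\sum_\kappa|c(\kappa,\nu)|\,q^{v|\nu|}\ll q^{1+v},
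\end{equation}
where the sums run over partitions of any length.
\end{proposition}

\begin{proof}
The first inequality follows from the definition, since $q^{v+1}\leq1/2$. The moments of $x$ are computed in \cite[Theorem 14 and the remark after it]{DJ0}; see also \cite[Sections 3 and 4]{DJ}. In terms of surjections they read $\sum_rx_rB_\mu(r)=q^{v|\mu|}$. For $m\geq\nu_1$, formula \eqref{sur} gives
\begin{equation}\label{top}
B_{(m,\nu)}((m,\rho))=Q^{m^2}(q;q)_{m-\nu_1}B_\nu(\rho).
\end{equation}
Taking $\mu=(m,\nu)$ and keeping only the terms with $r_1=m$ proves the second inequality.

In \eqref{csum}, the $\kappa_i$ range independently over $[\nu_{i+1},\nu_i]$. Apart from the factor $q^{\binom{\nu_i+1}2}$, the sum over $\kappa_i$ is at most $1$ if $\nu_i=\nu_{i+1}$, and at most $3\gamma^2$ otherwise. As $v\geq-1/2$, for $\nu\neq0$ we have
$$
\sum_i\binom{\nu_i+1}2+v|\nu|\geq1+v+\frac{(\nu|\nu)-1}2.
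$$
Let $d(\nu)$ be the number of distinct nonzero parts of $\nu$. It remains to note that
$$
\sum_\nu(3\gamma^2)^{d(\nu)}2^{-(\nu|\nu)/2}=\prod_{m\geq1}\Bigl(1+\frac{3\gamma^2}{2^{m^2/2}-1}\Bigr)<\infty.
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Assume \eqref{crit}. Let $y$ be a law with the same moments as $x$ on $\Lambda_S$, and put $w=y-x$. Then $w_m^\nu\geq-x_m^\nu\geq-\gamma q^{v|\nu|}a_m$. By \eqref{reduce} and Corollary~\ref{vanish}, $w^\nu=0$ for every $\nu$. So $w=0$ by \eqref{inv}, and Lemma~\ref{families} applies.

Conversely, suppose that $S$ is finite or that \eqref{crit} fails. For some $\theta\in\{0,1\}$, the infimum $\delta$ of $\Delta_n$ over the integers $0\leq n\leq|S|$ with $n\equiv\theta\pmod2$ is positive. Write $\prod_i(1-z/z_i)=\sum_n(-1)^nE_nz^n$, and put
\begin{equation}\label{perturb}
y=x-\frac{\delta}{\gamma^2}\sum_n(-1)^{n-\theta}E_n\one_{(n,0)}.
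\end{equation}
By \eqref{eh}, the mass removed at $(n,0)$ is at most $a_n/\gamma$, so $y\geq0$. The product vanishes at each $z_i$. Hence $y$ and $x$ have the same moments on $\Lambda_S$, including the total mass. Finally $|y_0-x_0|=\delta/\gamma^2>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{single}]
Assume that $\liminf(\sigma_n/n-n)=-\infty$. For fixed $K$, large $N$ and $n\in\{N-K-1,N-K\}$, we have
$$
s_{K+1}+\dots+s_{K+n}-n^2-vn\leq N(\sigma_N/N-N+2K+3).
$$
So Lemma~\ref{select} applies to every tail $s_{K+1}<s_{K+2}<\cdots$ of $S$.

List the elements of $\PP_{\ell-1}$ as $\nu^{(1)},\nu^{(2)},\dots$, each appearing infinitely often. Choose successively disjoint blocks $I_j=\{s_{K+1},\dots,s_{K+n}\}$ such that $s_{K+1}\geq\nu_1^{(j)}$ and such that, for the tail beginning at $s_{K+1}$, there is an admissible pair $(t,n)$ with $t>j$ and $\Delta_t+\Delta_n<1/j$. In degree $s\in I_j$ select the index $(s,\nu^{(j)})$. In any other degree $s\in S$ select $(s,0)$.

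Let $y$ be a law with the same selected moments as $x$, let $w=y-x$, and fix $\nu$. By Proposition~\ref{est}, the sequence $\widetilde w_m=\sum_\rho w_{(m,\rho)}Q^{(\nu|\rho)}$ is at least $-C_\nu a_m$ for some $C_\nu$. Whenever $\nu^{(j)}=\nu$, Lemma~\ref{key} with $k=0$ gives $|\widetilde w_m|\ll C_\nu/j$ for $m\leq j$. Hence $\widetilde w=0$. As this holds for every $\nu$, all the $w^\nu$ vanish, and $y=x$.

\smallskip
Conversely, suppose that $\sigma_n\geq n^2-An$ for all $n$, and let $\la^{(i)}$ be any index of degree $s_i$. Fix $K\geq1$ with $2K\geq A+v$. Then $\sigma_{K+n}-\sigma_K\geq n^2+vn-O(1)$. By \eqref{eh}, the coefficient of $z^n$ in
$$
\Pi_i(z)=\prod_{j>K,\ j\neq i}(1-z/z_j)
$$
is $O(a_n)$, uniformly in $i>K$. Also $|\Pi_i(z_i)|\geq\gamma^{-1}\prod_{K<j<i}(z_i/z_j-1)$, which grows faster than any power of $z_i$. For fixed $r$ we have $Q^{(\la^{(i)}|r)}\leq z_i^{|r|}$, so the series
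$$
\sum_{i>K}Q^{(\la^{(i)}|r)}\frac{\Pi_i(z)}{\Pi_i(z_i)}=\sum_nf_{r,n}z^n
$$
converges, with $f_{r,n}=O_r(a_n)$.

The function $\one_r-\sum_nf_{r,n}\one_{(n,0)}$ is therefore bounded in absolute value by a multiple of $x$, and its moments of index $\la^{(i)}$ vanish for $i>K$. As $r$ runs over the infinitely many partitions with $r_2\geq1$, these functions are linearly independent. Some nonzero combination $w$ of $K+1$ of them also has vanishing moments of index $\la^{(1)},\dots,\la^{(K)}$. For small $\eta>0$, $x+\eta w$ is then another law with the same selected moments.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{effective}]
Let $\mathcal B=\{\mu\in\PP_\ell:\mu_1\leq k\}$. The hypothesis is that $\sum_ry_rB_\mu(r)=(1+\varepsilon_\mu)q^{v|\mu|}$ for $\mu\in\mathcal B$, with $|\varepsilon_\mu|\leq\varepsilon$ and $\varepsilon_0=0$. Take $S=\{0,\dots,k\}$. Then $\Delta_n=q^{n(n+1)/2+vn}$ decreases, and $(k,k+1)$ is admissible. We must show that $\sup\|y-x\|\asymp\varepsilon q^{1+v}+\Delta_k$.

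We first remove the errors. The function $f_\kappa=\sum_{\mu\in\mathcal B}c(\kappa,\mu)\varepsilon_\mu q^{v|\mu|}$ is supported on $\mathcal B$, and $\|f\|\ll\varepsilon q^{1+v}$ by \eqref{csum}. The restrictions of $c$ and $B$ to $\mathcal B$ are inverse square matrices, so $\sum_\kappa f_\kappa B_\mu(\kappa)=\varepsilon_\mu q^{v|\mu|}$ for $\mu\in\mathcal B$. With $\mu=(k,\nu)$ and \eqref{top}, this gives $|f^\nu_k|\leq\gamma q^{v|\nu|}a_k$.

Thus the moments of $w=y-x-f$ of degree at most $k$ vanish, and $w_m^\nu\geq-2\gamma q^{v|\nu|}a_m$ for $m\geq k$. By \eqref{reduce} and Lemma~\ref{key},
$$
|w_m^\nu|\ll q^{v|\nu|}q^{m(m-1)/2}\Delta_k\qquad(m<k).
$$
Now \eqref{inv} and \eqref{csum} give $\sum_{r_1<k}|w_r|\ll\Delta_k$. Since $x$ and $y$ are laws,
$$
\tfrac12\|y-x\|=\sum_r\max(x_r-y_r,0)\leq\sum_{r_1<k}|w_r|+\|f\|+\gamma\sum_{m\geq k}a_m\ll\varepsilon q^{1+v}+\Delta_k.
$$

For the lower bound, the law \eqref{perturb} with $\theta\equiv k\pmod 2$ has all $\varepsilon_\mu=0$ and lies at distance at least $\Delta_k/\gamma^2$ from $x$. The law $(1-\varepsilon)x+\varepsilon\one_0$ also satisfies the hypothesis, and lies at distance at least $\varepsilon x_{(1,0)}\geq\varepsilon q^{1+v}/\gamma$.
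\end{proof}

\section{Tate-Shafarevich and Selmer groups of elliptic curves}

\begin{proof}[Proof of Theorem~\ref{sha}]
The map $G\mapsto r(G)/2$ sends the groups of type S onto $\PP_\ell$, and $p^{(\la|r(G))}=(p^2)^{(\la|r(G)/2)}$. We are therefore in the case $(Q,v)=(p^2,u-1/2)$ of Section~\ref{sec:class}, which gives the first assertion. In this case $q^{k(k+1)/2+vk}=p^{-k^2-2uk}$. The proof of Theorem~\ref{effective} applies to $y^X$ with $\varepsilon\to0$, and gives the bound. Sampling from the law \eqref{perturb}, as in Lemma~\ref{families}, shows that it is optimal.
\end{proof}

The theorem also covers Selmer groups in a family where all the $p^j$-ranks have the same fixed parity $\theta\in\{0,1\}$. Write these ranks as $2r_j+\theta$. By \cite[Section 5]{DJ}, the predicted Selmer moments amount to saying that $r$ has the moments of $x^{p^2,\theta-1/2}$. This is the case $u=\theta$.

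\section{Other families of groups}

We now prove Theorem~\ref{general}. Here $Q=p$ and $S$ is infinite. Without log-concavity, the points at which our test functions vanish must be adapted to the law.

By Descartes' rule of signs, a nonzero linear combination of $N$ functions $m\mapsto z_i^m$ has at most $N-1$ real zeros, counted with multiplicity. So for $k\in\N$ and a finite set $Z$ of integers greater than $k$, there is a unique combination $P_Z^k(m)$ of $z_{k+1}^m,\dots,z_{k+|Z|+1}^m$ which equals $1$ at $k$ and vanishes on $Z$. These zeros are simple, and there are no others. By Cramer's rule,
$$
T_n(R)=|P^0_{\{t_1,\dots,t_{n-1}\}}(t_n)|\qquad(n\geq1).
$$
We need a result of Khare and Tao \cite[Proposition 8.1]{KT}: if $\alpha\subseteq\beta$ are partitions with at most $N$ parts, then $\mathsf s_\beta/\mathsf s_\alpha$ is nondecreasing in each variable on $(0,\infty)^N$.

\begin{lemma}\label{compare}
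Let $t>k$ be an integer not in $Z$, and let $m$ be real.
\begin{itemize}
\item[(a)] If $m\geq k$, then $|P^k_{Z\cup\{t\}}(m)|\geq|1-p^{m-t}|\,|P_Z^k(m)|$.
\item[(b)] If $k\leq m\leq t$, then $|P^k_{Z\cup\{t\}}(m)|\leq|P_Z^k(m)|$.
\item[(c)] If $k+1\notin Z$ and $m\geq k+2$, then $|P^k_{Z\cup\{k+1\}}(m)|\geq c_k|P_Z^{k+1}(m)|$, where $c_k>0$ does not depend on $Z$ or $m$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\alpha$ be the partition with parts $s_{k+i}-i+1$ for $1\leq i\leq|Z|+1$, and let $p^Z=(p^j)_{j\in Z}$. The bialternant formula gives
$$
P_Z^k(m)=\frac{\mathsf s_\alpha(p^m,p^Z)}{\mathsf s_\alpha(p^k,p^Z)}\prod_{j\in Z}\frac{p^j-p^m}{p^j-p^k}.
$$
Adjoining $t$ replaces $\alpha$ by a partition $\alpha^+$ with one new largest part. By the branching rule, $\mathsf s_{\alpha^+}(p^m,p^Z,p^t)$ is a combination of terms $\mathsf s_\beta(p^m,p^Z)$ with $\beta\supseteq\alpha$, whose coefficients are powers of $p^t$. Its ratio to $\mathsf s_\alpha(p^m,p^Z)$ is therefore nondecreasing in $m$, which proves (a).

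The quotient $f=P^k_{Z\cup\{t\}}/P^k_Z$ is analytic on $\R$. For any constant $c$, the function $(f-c)P_Z^k$ is a nonzero combination of $|Z|+2$ exponentials, so $f-c$ has at most one zero. Hence $f$ is monotone. As $f(k)=1$ and $f(t)=0$, we get (b).

For the same reason $g=P^k_{Z\cup\{k+1\}}/P_Z^{k+1}$ is monotone. Since $g(k+1)=0$, it suffices to bound $|g|$ from below at $k+3/2$. Start from $P^k_\emptyset(m)=z_{k+1}^{m-k}$, and likewise for $k+1$, and adjoin the zeros one at a time. By (a), the numerator has absolute value at least $(p^{1/2}-1)(p^{-1/2};1/p)_\infty$ at that point. By (b), the denominator has absolute value at most $z_{k+2}^{1/2}$.
\end{proof}

\begin{proposition}\label{suff}
Let $(a_m)$ be $S$-small and $k\in\N$. If $w_m\geq-a_m$ for $m\geq k$, and $\sum_{m\geq k}w_mz_i^m=0$ for all $i>k$, then $w_m=0$ for all $m\geq k$.
\end{proposition}

\begin{proof}
Suppose not. After increasing $k$, we may assume that $w_k\neq0$. We construct a sequence $R$ violating \eqref{small}.

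Start with $Z=\emptyset$ and $t=k+1$ if $w_k>0$, and with $Z=\{k+1\}$ and $t=k+2$ if $w_k<0$. At each step, let $j$ be the number of integers rejected so far. If
\begin{equation}\label{accept}
a_t|P^k_Z(t)|\geq2^{-j-2}|w_k|,
\end{equation}
we \emph{accept} $t$, adjoin $t$ and $t+1$ to $Z$, and move to $t+2$. Otherwise we \emph{reject} $t$ and move to $t+1$. Let $Y$ be the union of the successive sets $Z$. When $t$ is examined, the current set is $Y\cap(k,t)$.

Suppose that $Y$ is finite. The zeros were adjoined in adjacent pairs, so $w_kP^k_Y(m)\geq0$ for every integer $m>k$. From $\sum_{m\geq k}w_mP_Y^k(m)=0$ we obtain
$$
|w_k|=-\sum_{m>k}w_m|P^k_Y(m)|\leq\sum_{m>k}a_m|P^k_Y(m)|.
$$
Only rejected integers contribute to the last sum. By Lemma~\ref{compare}(b) it is at most $\sum_{j\geq0}2^{-j-2}|w_k|=|w_k|/2$, a contradiction. So $Y$ is infinite.

If at most one integer is rejected, put $Y'=Y$. Otherwise let $Y'$ consist of $Y$ and the first two rejected integers. In both cases
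$$
a_t|P^k_{Y'\cap(k,t)}(t)|\gg1\qquad\text{for all large accepted }t.
$$
In the first case this is \eqref{accept}. In the second, the two extra zeros gain a factor $\gg p^{2t}$ by Lemma~\ref{compare}(a), while $j\leq t$ in \eqref{accept}.

Let $R=(t_n)$ enumerate $\{0,\dots,k\}\cup Y'$. The large accepted integers are exactly the large $t_n$ with $n$ of one fixed parity. For these, $k$ applications of Lemma~\ref{compare}(c) give $a_{t_n}T_n(R)\gg1$. This contradicts \eqref{small}.
\end{proof}

\begin{proposition}\label{nec}
If $(a_m)$ is positive and not $S$-small, there is a nonzero sequence $(w_m)$ with $w_m\geq-a_m$ for all $m$ and $\sum_mw_mz_i^m=0$ for all $i\geq1$.
\end{proposition}

\begin{proof}
As $(a_m)$ is positive, there are $R$, $\theta\in\{0,1\}$ and $\delta>0$ such that $a_{t_n}T_n(R)\geq\delta$ for all $n\equiv\theta\pmod2$. For each $N$, the first $N$ equations have a unique solution $f$ supported on $\{t_0,\dots,t_N\}$ with $f_0=1$.

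For $1\leq n\leq N$, let $Z=\{t_1,\dots,t_N\}\setminus\{t_n\}$. Summing $f$ against $P_Z^0$ gives $f_{t_n}=-1/P_Z^0(t_n)$. By Lemma~\ref{compare}(a), applied to the zeros larger than $t_n$,
$$
0\leq(-1)^nf_{t_n}\leq\gamma/T_n(R),
$$
and this also holds for $n=0$. The same lemma gives $T_n(R)\geq\prod_{0<j<n}(p^{t_n-t_j}-1)$, which grows faster than any power of $p^{t_n}$. By dominated convergence, a pointwise limit point $f^*$ of these solutions, as $N\to\infty$, satisfies all the equations. We take $w=-(-1)^\theta\delta f^*/\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
By \eqref{H}, we have $x_{(m,0)}\asymp a_m$. We also have $x_m^\nu\ll_\nu a_m$, because $B_\nu(\rho)\leq p^{\nu_1|\rho|}$.

Suppose that $(a_m)$ is $S$-small, and let $y$ be a law with the same moments as $x$ on $\Lambda_S$. By \eqref{reduce} and Proposition~\ref{suff}, $(y-x)^\nu=0$ for all $\nu$. So $y=x$, and Lemma~\ref{families} applies. In the log-concave case we may use Corollary~\ref{vanish} instead, which only requires \eqref{small} for $R=\N$.

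If $(a_m)$ is not $S$-small, take $w$ from Proposition~\ref{nec}. For small $\eta>0$, $x+\eta\sum_mw_m\one_{(m,0)}$ is a different law with the same moments on $\Lambda_S$.
\end{proof}

The same argument gives a sufficient condition for every law with finite moments: $\Lambda_S$ determines $x$ as soon as the left side of \eqref{H} is an $S$-small sequence for each $j$.

\section{Remarks on the uniqueness of the solution}

Theorems~\ref{main} and~\ref{single} concern the moments of Conjecture~\ref{c1}, which count homomorphisms. If surjections are counted instead, no index $\mu\neq0$ can be omitted. Indeed, adding a small multiple of $c(\cdot,\mu)$ to $x^{p,u}$ changes the average of $B_\mu$ and of no other $B_\nu$.

Hypothesis \eqref{H} cannot be removed from Theorem~\ref{general}. Take $\ell=2$ and write
$$
\xi_1(\xi_2-1)(\xi_1\xi_2/p^2;1/p)_\infty=\sum_{r\in\PP_2}w_r\xi_1^{r_1}\xi_2^{r_2}.
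$$
This function vanishes at $(p^{\la_1},p^{\la_2})$ for every $\la\in\PP_2$. The law proportional to $|w|+\one_0$ is therefore not determined by its moments. Yet it has $a_m\asymp p^{-m(m+1)/2}$, which is $\N$-small by the case $\ell=1$ of Theorem~\ref{general}.

The last proposition of the arXiv version of \cite{DJ} states that a law with the predicted Tate-Shafarevich moments is supported on partitions whose $\ell$ entries have the same parity. This fails for $\ell\geq2$ and $u=0$. The predicted law of $r(G)$ has mass $\gg p^{-n(n-1)/2}$ at $(n,0)$ for even $n$. We may therefore subtract a small multiple of
$$
\sum_{n\geq0}\frac{(-1)^np^{-n(n-1)/2}}{(1/p;1/p)_n}\one_{(n,0)},
$$
all of whose moments vanish by Euler's expansion of $(z;1/p)_\infty$. The resulting law has positive mass at $(1,0,\dots,0)$. The argument in \cite{DJ} uses all exponents $\la\in\N^\ell$, whereas the moments supply only the nonincreasing ones.

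Two questions are left open for $\ell\geq2$. One is to characterize all the sets $\Lambda$ that determine $x^{p,u}$; Theorem~\ref{main} gives the exact restriction on their degrees. The other is to find a necessary and sufficient condition for laws that do not satisfy \eqref{H}.

\begin{thebibliography}{FKSW26}

\bibitem[BS98]{BS} A.~Borichev and M.~Sodin, \emph{The Hamburger moment problem and weighted polynomial approximation on discrete subsets of the real line}, J. Anal. Math. 76 (1998).

\bibitem[CL84]{CL} H.~Cohen and H.~W.~Lenstra, Jr., \emph{Heuristics on class groups of number fields}, Lecture Notes in Math. 1068, Springer, 1984.

\bibitem[dB59]{dB} L.~de Branges, \emph{The Bernstein problem}, Proc. Amer. Math. Soc. 10 (1959).

\bibitem[DJ13]{DJ} C.~Delaunay and F.~Jouhet, \emph{The Cohen-Lenstra heuristics, moments and $p^j$-ranks of some groups}, arXiv:1303.7337.

\bibitem[DJ14]{DJ0} C.~Delaunay and F.~Jouhet, \emph{$p^\ell$-torsion points in finite abelian groups and combinatorial identities}, Adv. Math. 258 (2014).

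\bibitem[EVW16]{EVW} J.~S.~Ellenberg, A.~Venkatesh and C.~Westerland, \emph{Homological stability for Hurwitz spaces and the Cohen-Lenstra conjecture over function fields}, Ann. of Math. 183 (2016).

\bibitem[FK06]{FK} \'E.~Fouvry and J.~Kl\"uners, \emph{Cohen-Lenstra heuristics of quadratic number fields}, Lecture Notes in Comput. Sci. 4076, Springer, 2006.

\bibitem[FKSW26]{FKSW} J.~Fulman, N.~Kaplan, D.~Singhal and S.~O.~Warnaar, \emph{Sandpile groups of random bipartite graphs and families of distributions with the same moments}, arXiv:2607.08607.

\bibitem[HB94]{HB} D.~R.~Heath-Brown, \emph{The size of Selmer groups for the congruent number problem, II}, Invent. Math. 118 (1994).

\bibitem[KS66]{KS} S.~Karlin and W.~J.~Studden, \emph{Tchebycheff systems: with applications in analysis and statistics}, Interscience, 1966.

\bibitem[KT17]{KT} A.~Khare and T.~Tao, \emph{On the sign patterns of entrywise positivity preservers in fixed dimension}, arXiv:1708.05197.

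\bibitem[Mac95]{M} I.~G.~Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem[NW22]{NW} H.~H.~Nguyen and M.~M.~Wood, \emph{Local and global universality of random matrix cokernels}, arXiv:2210.08526.

\bibitem[Saw20]{S} W.~Sawin, \emph{Identifying measures on non-abelian groups and modules by their moments via reduction to a local problem}, arXiv:2006.04934.

\bibitem[SW22]{SW} W.~Sawin and M.~M.~Wood, \emph{The moment problem for random objects in a category}, arXiv:2210.06279.

\bibitem[VP24]{VP} R.~Van Peski, \emph{Symmetric functions and the explicit moment problem for abelian groups}, arXiv:2402.16625.

\bibitem[Woo17]{W} M.~M.~Wood, \emph{The distribution of sandpile groups of random graphs}, J. Amer. Math. Soc. 30 (2017).

\end{thebibliography}

\end{document}
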